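\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Volume bounds of conic 2-spheres via the Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp volume bounds of Fang and Lai for a conic 2-sphere whose Gaussian curvature lies between two constants. An elementary inequality for the Jacobi equation gives the bound along each geodesic leaving a small circle around one conic point, and the Cauchy--Schwarz inequality adds these bounds up. The proof uses neither level set analysis nor an isoperimetric inequality, and regions of vanishing curvature need no separate treatment.
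\end{abstract}

\maketitle

\section{Introduction}
This paper gives a simpler proof of the theorem of Fang and Lai~\cite{FL2} on the volume of conic spheres with bounded curvature.

We begin with the notation. A point $p$ of a surface is a conic point of order $\beta>-1$ for a metric $g$ if there is a holomorphic coordinate $z$ vanishing at $p$ in which
\begin{equation}\label{cone}
g=e^{2u}|z|^{2\beta}|dz|^2,
\end{equation}
with $u$ continuous, and $C^2$ for $z\neq0$. When $u$ is constant, this is a flat cone of angle $2\pi(1+\beta)$. A conic sphere $(S^2,D,g)$ consists of a divisor $D=\sum_{i=1}^n\beta_ip_i$ and a metric $g$ which is smooth off the points $p_i$ and has order $\beta_i$ at $p_i$. Write $|D|=\sum_i\beta_i$. The Gauss--Bonnet formula~\cite{Tr2} reads
\begin{equation}\label{GB}
\int_{S^2}K_g\,dv_g=2\pi(2+|D|).
\end{equation}

Throughout, $-1<\beta_1\leq\cdots\leq\beta_n\leq0$, and
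\[
\beta:=\beta_1,\qquad \alpha:=|D|-\beta_1,\qquad V:={\rm Vol}(S^2,g).
\]
In Troyanov's classification~\cite{Tr2}, $D$ is subcritical if $\alpha<\beta$, critical if $\alpha=\beta$, and supercritical if $\alpha>\beta$. The theorem concerns the last two cases.

\begin{thm}[Main theorem; Fang--Lai~\cite{FL2}]\label{T1}
Let $(S^2,D,g)$ be a conic sphere with $\beta\leq\alpha$ and $a\leq K_g\leq b$. If $a=0$, then
\[
V\geq V_{0,b}:=\frac{\pi(2+|D|)^2}{b(1+\beta)}.
\]
For $a\neq0$, put
\[
V_{\pm}:=2\pi\left[\frac{\beta+1}{a}+\frac{\alpha+1}{b}\pm\frac{\sqrt{(b-a)\big(b(\beta+1)^2-a(\alpha+1)^2\big)}}{ab}\right].
\]
If $a<0$, then $V\geq V_-$. If $a>0$, then $V_\pm$ are real and $V_-\leq V\leq V_+$.
\end{thm}

In~\cite{FL2}, $V_-$ is called $V_{a,b}$ when $a<0$, and $V_-,V_+$ are called $V_{\rm min},V_{\rm max}$ when $a>0$. As in that paper, all the bounds come from one quadratic inequality. We prove it in the following arrangement, and without the hypothesis $\beta\leq\alpha$.

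\begin{thm}\label{T2}
Every conic sphere $(S^2,D,g)$ with $a\leq K_g\leq b$ satisfies
\begin{equation}\label{key}
\big(2\pi(2+|D|)-aV\big)^2\leq(b-a)\,V\,\big(4\pi(1+\beta)-aV\big).
\end{equation}
\end{thm}

Fang and Lai also found that the bounds are attained by two cones of constant curvature glued along a circle. We include a short verification.

\begin{prop}[\cite{FL2}]\label{P}
Let $-1<\beta\leq\alpha\leq0$, $b>\max\{a,0\}$ and $a(1+\alpha)^2\leq b(1+\beta)^2$. Each bound in Theorem~\ref{T1} is the volume of a rotationally symmetric sphere with poles of orders $\beta$ and $\alpha$, whose metric is $C^{1,1}$ off the poles and has curvature $a$ or $b$ almost everywhere.
\end{prop}

The question behind Theorem~\ref{T1} is Gromov's minimal volume problem~\cite{G}, which asks for the infimum of the volume among complete metrics with $|K_g|\leq1$. For the plane it was solved by Bavard and Pansu~\cite{BP}; see also Bowditch~\cite{Bo}. For a conic sphere that carries a metric of constant curvature, the answer follows from \eqref{GB}. Supercritical spheres carry no such metric (see~\cite{LT} and the discussion in~\cite{FL2}), and the following consequences of Theorem~\ref{T1} measure this failure.

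\begin{cor}[\cite{FL1,FL2}]\label{C}
Let $(S^2,D,g)$ be a conic sphere with $\beta\leq\alpha$.
\begin{enumerate}
\item If $|K_g|\leq1$, then $V\geq2\pi\big(\alpha-\beta+\sqrt{2(1+\alpha)^2+2(1+\beta)^2}\,\big)$.
\item If $0<a\leq K_g\leq b$, then $a/b\leq(1+\beta)^2/(1+\alpha)^2$.
\end{enumerate}
\end{cor}

\begin{rem}
The pinching estimate (2) is due to Chen and Lin~\cite{ChLi} for one conic point, to Bartolucci~\cite{Ba} for two, and to Fang and Lai~\cite{FL1} in general.
\end{rem}

The only earlier proof of Theorem~\ref{T1} known to us is the original one. It writes $g$ as a conformal metric on $\mathbb{C}$, and applies the co-area formula, Sard's theorem and the isoperimetric inequality to the level sets of the conformal factor. When $a\leq0$ these level sets may have positive area. Much of the work then goes into studying the critical set, changing variables, and proving that three auxiliary functions are absolutely continuous.

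Our idea is that \eqref{key} already holds on each geodesic. Suppose for a moment that $g=dr^2+J^2d\theta^2$ in polar coordinates at $p_1$. Let $v(\theta)$ and $q(\theta)$ be the integrals of $J$ and of $(K_g-a)J$ along the ray $\theta$, up to its cut point. Differentiating $q^2$ along the ray and using the Jacobi equation gives
\[
q^2\leq(b-a)\,v\,\big(2(1+\beta)-av\big),
\]
and the Cauchy--Schwarz inequality in $\theta$ turns this into \eqref{key}. The other conic points enter only through \eqref{GB}, because shortest paths avoid them. The sign of $a$ matters only when the quadratic inequality is solved. In the actual proof the rays start from a small circle around $p_1$, so that the theory of polar coordinates at a conic point~\cite{Tr1} is not needed.

The tools are classical. Estimating a Jacobian along each normal geodesic and then integrating is the method of Bishop and of Heintze and Karcher~\cite{HK}; see Kwong~\cite{Kw} for a recent use of scalar Jacobi equations in volume bounds. The use of parallel curves to relate length, area and total curvature goes back to Fiala~\cite{Fi} and Hartman~\cite{Ha}. In constant curvature, Mazzeo and Weiss~\cite[Section 2.3]{MW} derive the constraint on the cone angles from a Dirichlet polygon, which is close in spirit. Our Lemma~\ref{ode} is a counterpart, on a single geodesic, of the one-variable extremal problem in~\cite{FL2}. What we add is the observation that the estimate can be made ray by ray, in a form that survives averaging. We do not reprove the further results of~\cite{FL2} on uniqueness of the extremal metrics, on their approximation by metrics with more conic points, or on Gromov--Hausdorff convergence.

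Section 2 contains the proofs of Theorems~\ref{T2} and~\ref{T1}. Section 3 treats Proposition~\ref{P} and Corollary~\ref{C}.

\section{Proof of the main theorem}
Let $a\leq K_g\leq b$. We assume for now that $\beta_i<0$ for $i\geq2$; points of order zero are dealt with at the end of Section~\ref{sum}. By \eqref{cone}, $g$ is bi-Lipschitz to a flat cone near each $p_i$. Hence $V$ is finite, and the distance $d$ of $g$ makes $S^2$ a compact length space.

Fix a coordinate $z$ at $p_1$ as in \eqref{cone}. For small $\varepsilon>0$, set
\[
\Sigma:=S^2\setminus\{p_1,\dots,p_n\},\qquad \Gamma:=\{|z|=\varepsilon\},\qquad \Omega_\varepsilon:=\Sigma\setminus\{|z|\leq\varepsilon\}.
\]

\subsection{Normal geodesics}
The first lemma is well known.

\begin{lem}\label{avoid}
A shortest path between two points of $\Sigma$ contains no conic point of negative order.
\end{lem}

\begin{proof}
Suppose it contains $p_i$, with $\beta_i<0$. Put $\sigma=\sin\frac{\pi(1+\beta_i)}{2}<1$ and choose $\lambda>1$ with $\lambda^2\sigma<1$. Freezing $u$ at $p_i$ in \eqref{cone} gives a flat cone. Take a ball about its tip, of flat radius $\rho$, so small that it misses the ends of the path and that $g$-lengths and flat lengths in it agree up to a factor $\lambda$. The path has an arc in this ball running from the boundary to $p_i$ and back to the boundary, of length at least $2\rho/\lambda$. The ends of the arc bound a flat sector of angle at most $\pi(1+\beta_i)<\pi$. The chord of this sector has $g$-length at most $2\rho\sigma\lambda<2\rho/\lambda$, a contradiction.
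\end{proof}

Let $\gamma_\theta$ be the unit speed geodesic of the smooth surface $\Sigma$ which leaves $\Gamma$ orthogonally at $\varepsilon e^{i\theta}$ and enters $\Omega_\varepsilon$. The map $E(r,\theta)=\gamma_\theta(r)$ is smooth where it is defined. By the Gauss lemma and the Jacobi equation,
\[
E^*g=dr^2+J^2d\theta^2,\qquad J''+K_g(\gamma_\theta(r))\,J=0,\qquad J(0,\theta)>0,
\]
where a prime denotes $\partial_r$. The cut time is
\[
c(\theta):=\sup\{r:\ \gamma_\theta\text{ is defined on }[0,r]\text{ and }d(\Gamma,\gamma_\theta(r))=r\}.
\]
It is bounded by the diameter. It is a Borel function, since for each $r$ the condition in braces defines a locally closed set of $\theta$.

\begin{lem}\label{polar}
We have $J>0$ for $0\leq r<c(\theta)$, and for every bounded measurable function $f$,
\[
\int_{\Omega_\varepsilon}f\,dv_g=\int_0^{2\pi}\!\!\int_0^{c(\theta)}f(\gamma_\theta(r))\,J(r,\theta)\,dr\,d\theta .
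\]
\end{lem}

\begin{proof}
A normal geodesic does not minimize the distance from $\Gamma$ past a zero of $J$ (a focal point), nor past a point reached by another normal geodesic of the same length; see e.g.~\cite[Chapter III]{Ch}. These standard facts are proved by small deformations of a path, so they do not require $\Sigma$ to be complete. Thus on $U=\{0<r<c(\theta)\}$ the map $E$ is injective, with Jacobian $J>0$. Its values there lie in $\Omega_\varepsilon$, as a minimizing geodesic does not return to $\Gamma$.

By compactness, each $y\in\Omega_\varepsilon$ is joined to $\Gamma$ by a shortest path. This path does not enter $\{|z|<\varepsilon\}$, and it avoids $p_2,\dots,p_n$ by Lemma~\ref{avoid}. It is therefore a geodesic of $\Sigma$ orthogonal to $\Gamma$, and $y=E(r,\theta)$ with $0<r\leq c(\theta)$. The graph of $c$ has measure zero, and so does its image under $E$. Hence $E(U)$ has full measure in $\Omega_\varepsilon$, and the formula is a change of variables.
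\end{proof}

\subsection{Initial values}

\begin{lem}\label{initial}
As $\varepsilon\to0$, we have $J(0,\theta)\to0$ and $J'(0,\theta)\to1+\beta$, uniformly in $\theta$.
\end{lem}

\begin{proof}
Write $z=e^{t+i\theta}$. Then $g=e^{2w}(dt^2+d\theta^2)$ with $w=u+(1+\beta)t$, and the unit normal of $\Gamma$ is $e^{-w}\partial_t$. So
\[
J(0,\theta)=e^w=e^u\varepsilon^{1+\beta},\qquad J'(0,\theta)=e^{-w}\partial_te^w=1+\beta+\partial_tu .
\]
It remains to see that $|z||\nabla u(z)|\to0$ as $z\to0$, where $\nabla$ is the Euclidean gradient. The interior gradient estimate~\cite[Theorem 3.9]{GT} states that a $C^2$ function $h$ on a Euclidean disc of center $z$ and radius $\rho$ satisfies
\[
\rho|\nabla h(z)|\leq C\big(\sup|h|+\rho^2\sup|\Delta h|\big),
\]
with an absolute constant $C$. Take $h=u-u(0)$ and $\rho=|z|/2$. The first term tends to $0$ because $u$ is continuous. The second is $O(|z|^{2+2\beta})$ because $\Delta u=-K_ge^{2u}|z|^{2\beta}$.
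\end{proof}

\subsection{An inequality along one geodesic}
The next lemma is the heart of the proof.

\begin{lem}\label{ode}
Let $K:[0,c)\to[a,b]$ be continuous, with $c<\infty$, and let $J\geq0$ solve $J''+KJ=0$. Then $v=\int_0^cJ\,dr$ and $q=\int_0^c(K-a)J\,dr$ satisfy
\[
q^2\leq(b-a)\big(J(0)^2+2J'(0)\,v-av^2\big).
\]
\end{lem}

\begin{proof}
Since $K$ is bounded, so is $J$, and both integrals are finite. Regard $v$ and $q$ as functions of the upper limit $r$. Then $q\geq0$, $q'\leq(b-a)J$ and $v'=J$. Integrating the equation gives $q=J'(0)-av-J'$. Therefore
\[
(q^2)'\leq2(b-a)\,qJ=(b-a)\big(2J'(0)\,v-av^2-J^2\big)'.
\]
Integrate from $0$ to $r$, discard the term $-(b-a)J(r)^2$, and let $r\to c$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}\label{sum}
Let $v(\theta)$ and $q(\theta)$ be the integrals of Lemma~\ref{ode} along $\gamma_\theta$, with $c=c(\theta)$. By Lemma~\ref{polar},
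\[
\int_0^{2\pi}v\,d\theta={\rm Vol}(\Omega_\varepsilon)=:V_\varepsilon,\qquad \int_0^{2\pi}q\,d\theta=\int_{\Omega_\varepsilon}(K_g-a)\,dv_g .
\]
Fix $\delta>0$ and put $m=2(1+\beta)+(2+|a|)\delta$. For all small $\varepsilon$, Lemmas~\ref{initial} and~\ref{ode} give
\[
q^2\leq(b-a)\big(\delta^2+2(1+\beta+\delta)v-av^2\big)\leq(b-a)(v+\delta)(m-av),
\]
where the last step uses $m\geq\delta$ and $m-a\delta\geq2(1+\beta+\delta)$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Big(\int_{\Omega_\varepsilon}(K_g-a)\,dv_g\Big)^2&\leq\int_0^{2\pi}(v+\delta)\,d\theta\int_0^{2\pi}\frac{q^2}{v+\delta}\,d\theta\\
&\leq(b-a)(V_\varepsilon+2\pi\delta)(2\pi m-aV_\varepsilon).
\end{align*}
Let $\varepsilon\to0$ and then $\delta\to0$. In view of \eqref{GB}, we obtain \eqref{key}.

Finally, suppose that $\beta_i=0$ for some $i\geq2$. If $g$ is smooth at $p_i$, delete $p_i$ from $D$. If not, we first smooth it. Near $p_i$ we have $g=e^{2u}|dz|^2$ with $u$ continuous and $\Delta u$ bounded off $0$. By the removable singularity theorem, $ae^{2u}\leq-\Delta u\leq be^{2u}$ holds weakly across $0$. Replace $u$ by $\zeta u_\tau+(1-\zeta)u$, where $u_\tau=\eta_\tau*u$ is a mollification and $\zeta$ is a cutoff equal to $1$ near $0$. The function $-\Delta u_\tau$ lies between $a\,\eta_\tau*e^{2u}$ and $b\,\eta_\tau*e^{2u}$. As $\tau\to0$, we have $e^{-2u_\tau}(\eta_\tau*e^{2u})\to1$ uniformly on the support of $\zeta$, and $u_\tau\to u$ locally in $C^2$ away from $0$. So the new metrics are smooth at $p_i$, have curvature in $[a-o(1),b+o(1)]$, and have volume $V+o(1)$. Inequality \eqref{key} passes to the limit. \qed

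\subsection{Proof of Theorem~\ref{T1}}
Put $A=1+\alpha$, $B=1+\beta$ and $x=V/2\pi$. Since $A\geq B>0$, the total curvature $2\pi(A+B)$ is positive, so $b>0$. Expanding \eqref{key} gives
\begin{equation}\label{quad}
ab\,x^2-2(aA+bB)\,x+(A+B)^2\leq0.
\end{equation}
If $a=0$, this says $x\geq(A+B)^2/(2bB)$, that is, $V\geq V_{0,b}$. If $a\neq0$, the identity
\begin{equation}\label{disc}
(aA+bB)^2-ab(A+B)^2=(b-a)(bB^2-aA^2)
\end{equation}
shows that the roots of the quadratic are $V_\pm/2\pi$. For $a>0$ the leading coefficient is positive, so the roots are real and $x$ lies between them. For $a<0$ the leading coefficient is negative and the constant term is positive. Then $V_+<0<V_-$, and $x>0$ forces $V\geq V_-$. \qed

\section{Concluding proofs}
We keep the notation $A=1+\alpha$, $B=1+\beta$. The proof of Lemma~\ref{ode} loses nothing if $K=a$ on an initial segment, $K=b$ afterwards, and $J$ vanishes at the end. Rotating such a ray produces the models of~\cite{FL2}.

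\begin{proof}[Proof of Proposition~\ref{P}]
Let $2\pi x$ be one of the bounds, so that $x>0$ and equality holds in \eqref{quad}. This equality can be written as
\[
(bx-A-B)(A+B-ax)=(b-a)(A-B)\,x\geq0.
\]
The two factors on the left have the positive sum $(b-a)x$, so both are nonnegative. Hence $s_0:=(bx-A-B)/(b-a)$ lies in $[0,x]$. Define
\[
\varphi(s)=2Bs-as^2-(b-a)\big(\max\{s-s_0,0\}\big)^2,\qquad 0\leq s\leq x.
\]
Using $(b-a)(x-s_0)=A+B-ax$ and equality in \eqref{quad}, we find
\[
\varphi(0)=\varphi(x)=0,\qquad \varphi'(0)=2B,\qquad \varphi'(x)=-2A.
\]
The function $\varphi'$ is concave, so it changes sign only once, and $\varphi>0$ on $(0,x)$. The $C^{1,1}$ metric
\[
g=\frac{ds^2}{\varphi(s)}+\varphi(s)\,d\theta^2,\qquad (s,\theta)\in(0,x)\times\mathbb{R}/2\pi\mathbb{Z},
\]
has volume $2\pi x$. Its curvature $-\varphi''/2$ equals $a$ for $s<s_0$ and $b$ for $s>s_0$. Its two ends are cones of constant curvature, with angles $\pi\varphi'(0)=2\pi(1+\beta)$ and $\pi|\varphi'(x)|=2\pi(1+\alpha)$.
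\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Part (1) is Theorem~\ref{T1} with $a=-1$ and $b=1$. In part (2), the quadratic in \eqref{quad} has real roots, so the quantity \eqref{disc} is nonnegative. If $a<b$, this gives $aA^2\leq bB^2$. If $a=b$, apply the same argument with an upper bound $b'>b$ and let $b'\to b$.
\end{proof}

\end{document}
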